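\documentclass{amsart}

\usepackage{amscd,amssymb}

\newcommand{\I}{\mathbf 1}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bm}{\mathbf m}

\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sV}{\mathcal V}
\newcommand{\sY}{\mathcal Y}

\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\RHom}{R\mathcal{H}om}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\pr}{pr}
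\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\td}{td}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{A splitting theorem for O'Grady's sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a six-dimensional hyper-K\"ahler variety obtained by O'Grady's
construction from a moduli space of sheaves on an abelian surface.
We show that the cycles modulo numerical equivalence on all the powers $X^m$
can be lifted to the rational Chow groups, compatibly with intersection products,
projections, diagonals and Chern classes.
This proves for $X$ the Section Property conjectured by Fu and Vial, and
the existence of a multiplicative Chow--K\"unneth decomposition conjectured
by Shen and Vial.
\end{abstract}

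\maketitle

\section{Introduction}

Let $X$ be a projective hyper-K\"ahler variety over $\C$.
Write $CH(X)$ for its Chow ring with coefficients in $\Q$, and $\overline{CH}(X)$
for the quotient by numerical equivalence.
Following his work with Voisin on K3 surfaces \cite{BV}, Beauville \cite{Bea}
proposed that $CH(X)$ should split in the same way as the Chow ring of an abelian variety.
There are two precise forms of this proposal which involve the powers of $X$ or all of
its algebraic classes.
Shen and Vial (\cite{SV}, Conjecture~4) conjectured that $X$ has a multiplicative
Chow--K\"unneth decomposition.
Fu and Vial (\cite{FV}, Conjecture~1) conjectured the \emph{Section Property}:
the homomorphism of algebras $CH(X) \to \overline{CH}(X)$ has a section whose image
contains the Chern classes.
We prove both conjectures for the sixfolds constructed by O'Grady.

These sixfolds are defined as follows.
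Take a complex abelian surface $A$ and a Mukai vector $v_0 = (r,l,s)$ on $A$ with
$l^2 - 2rs = 2$, where $r > 0$, or $r = 0$ and $l$ is effective.
Put $v = 2v_0$, and fix a $v$-generic polarisation.
Let $K$ be a fibre of the Albanese morphism of the moduli space of semistable
sheaves on $A$ with Mukai vector $v$.
The blow-up $X$ of $K$ along its singular locus is a hyper-K\"ahler variety of
dimension $6$ (\cite{OG}, \cite{LS}, \cite{PR}).
We call such an $X$ an \emph{O'Grady sixfold}.
No condition is imposed on $A$, but the general deformation of $X$ is not an O'Grady
sixfold in this sense, and is not treated here.
By a \emph{coordinate map} between products of varieties we mean a composite of
projections, diagonals and permutations of the factors.

\begin{thm}\label{t:sec}
Let $X$ be an O'Grady sixfold.
Then there are graded $\Q$-subalgebras $D_m$ of $CH(X^m)$, for $m = 0,1,2,\dots$,
which satisfy the following conditions.
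\begin{enumerate}
\renewcommand{\theenumi}{(\alph{enumi})}
\item
The projection from $D_m$ to $\overline{CH}(X^m)$ is bijective.
\item
For every coordinate map $p:X^l \to X^m$ we have $p^*(D_m) \subset D_l$ and
$p_*(D_l) \subset D_m$.
\item
The Chern classes of $X$ lie in $D_1$.
\end{enumerate}
\end{thm}

Thus every power of $X$ has the Section Property.
In particular, any polynomial in diagonals, divisors and Chern classes on $X^m$
which vanishes in cohomology vanishes in $CH(X^m)$.
The relations on $X^3$ give the next result, where $\delta$ denotes the small diagonal,
regarded as a correspondence from $X^2$ to $X$.

\begin{thm}\label{t:mck}
Let $X$ be an O'Grady sixfold.
Then the diagonal in $CH^6(X^2)$ is a sum of orthogonal idempotents
$\pi^0,\pi^1,\dots,\pi^{12}$ lifting its K\"unneth components, such that
$\pi^{12-i}$ is the transpose of $\pi^i$, the class $c_i(X)$ is fixed by $\pi^{2i}$, and
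\[
\pi^k \circ \delta \circ (\pi^i \otimes \pi^j) = 0
\]
whenever $k \ne i+j$.
\end{thm}

Multiplicative Chow--K\"unneth decompositions were constructed for Hilbert schemes of
K3 surfaces by Vial \cite{ViaHilb}, and for generalised Kummer varieties by Fu, Tian and
Vial \cite{FTV}.
The Section Property is due to O'Sullivan \cite{OS} for abelian varieties.
Fu and Vial (\cite{FV}, Theorem~1) deduced it for generalised Kummer varieties and
for Hilbert schemes of abelian surfaces, Kummer surfaces, and K3 surfaces of Picard
number at least $19$.
For an O'Grady sixfold, Floccari \cite{Flo} has shown that the Chow motive is of abelian
type, and the zero-cycles are studied in \cite{ViaBir} and \cite{MV}.
Those results do not determine the multiplication on the motive.
Indeed there are varieties with motive of abelian type for which
the Section Property fails \cite{FV}.

The proofs of Theorems~\ref{t:sec} and \ref{t:mck} are given in
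Sections~\ref{s:secproof} and \ref{s:mckproof}.
We start from O'Sullivan's lifts of cycles on abelian varieties, and extend them to
one new variety at a time.
This can be done whenever the motive of the new variety, as an algebra, has generators
all of whose products have integrals among the cycles already lifted
(Section~\ref{s:dist}).
As in \cite{Flo}, we reach $X$ through the rational double cover $Y$ found by Mongardi,
Rapagnetta and Sacc\`a \cite{MRS}.
In Section~\ref{s:cover} we realise $Y$ as a moduli space of complexes on the Kummer
surface of $A$, in such a way that the covering involution and its fixed locus
can be read off from the universal complex.
The integrals of the Chern character of this complex are controlled in
Sections~\ref{s:fam} to \ref{s:wall}.
There we cross each wall in the space of stability conditions by deforming the surface
until the wall disappears.
The use of specialisation to compare Chow rings of birational hyper-K\"ahler varieties
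is due to Rie\ss{} \cite{Rie}; what is needed here is to keep track of the universal
complex as well.

\section{Distinguished cycles}\label{s:dist}

Let $\sV$ be a finite set of equidimensional smooth projective varieties over $\C$.
A \emph{lifting} on $\sV$ consists of a graded subalgebra $D(X)$ of $CH(X)$ for
each product $X$ of members of $\sV$, such that $D(X) \to \overline{CH}(X)$ is
bijective and the $D(X)$ are stable under pullback and push forward along coordinate maps.
Elements of the $D(X)$ will be called \emph{distinguished}, and so will morphisms whose
graphs are distinguished.
Distinguished correspondences are stable under composition, tensor product and transposition.

By a theorem of O'Sullivan (\cite{OS}, Theorem~6.2.5), the symmetrically distinguished
cycles on an abelian variety form a graded subalgebra of its Chow ring
which maps bijectively to the cycles modulo numerical equivalence.
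They include the symmetric divisors, and are stable under pullback and push forward
along homomorphisms.
They thus define a lifting on any finite set of abelian varieties.

Given a lifting, denote by $\sD$ the category of motives constructed from products
of members of $\sV$ using only distinguished correspondences.
It is a rigid tensor category with a faithful tensor functor to Chow motives
and a fully faithful one to numerical motives.
Hence it is semisimple abelian \cite{Jan}.
Further a morphism of $\sD$ which has a left or right inverse as a morphism of Chow motives
has one in $\sD$.

Let $Y$ be a smooth projective variety of dimension $d$.
Its Chow motive $h(Y)$ is a commutative algebra, with a trace
$\int_Y:h(Y) \to \I(-d)$.
Let $M$ be an object of $\sD$ and $\alpha:M \to h(Y)$ a morphism of Chow motives.
Using the multiplication, we obtain morphisms $\alpha_k:M^{\otimes k} \to h(Y)$
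for $k \ge 0$.
We say that $\alpha$ \emph{generates} $h(Y)$ if for some $n$ the morphism
\begin{equation}\label{e:gen}
a:T = \bigoplus_{k \le n} M^{\otimes k} \to h(Y)
\end{equation}
with components the $\alpha_k$ has a right inverse.
To \emph{adjoin} $Y$ means to extend the lifting to $\sV \cup \{Y\}$.

\begin{lem}\label{l:ext}
Suppose that $\alpha$ generates $h(Y)$, and that $\int_Y \circ \, \alpha_k$ lies in $\sD$
for every $k$.
Then $Y$ can be adjoined in such a way that $\alpha$ is distinguished.
\end{lem}

\begin{proof}
By Poincar\'e duality, \eqref{e:gen} has a transpose $a':h(Y) \to T^\vee(-d)$,
and $a'$ has a left inverse.
The composite $a' \circ a$ corresponds to the pairing on $T$ with components the
$\int_Y \circ \, \alpha_{k+k'}$, and hence lies in $\sD$.
By semisimplicity it factors in $\sD$ as
\[
T \xrightarrow{e} M' \xrightarrow{e'} T^\vee(-d),
\]
where $e$ has a right inverse $s$ and $e'$ has a left inverse.
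Put $\varphi = a \circ s$.
Then $a' \circ \varphi = e'$, so that $\varphi$ has a left inverse.
Also $a' \circ \varphi \circ e = a' \circ a$, so that $\varphi \circ e = a$
and $\varphi$ has a right inverse.
We may thus identify $M'$ with $h(Y)$ using $\varphi$.

Since $\varphi$ factors through $a$ by a morphism of $\sD$, the multilinear forms
$\int_Y \circ \, \varphi_k$ on $M'$ lie in $\sD$.
The bilinear one defines an isomorphism from $M'$ to $M'{}^\vee(-d)$, whose inverse
therefore lies in $\sD$.
The unit and multiplication of $M'$ are obtained from this inverse and the
linear and trilinear forms, and so they too lie in $\sD$.
For $X$ a product of members of $\sV$, define the part of degree $i$ of
$D(X \times Y^m)$ as
\[
\Hom_\sD(\I(-i),h(X) \otimes M'{}^{\otimes m}).
\]
Pullbacks along coordinate maps are built from units, multiplications and symmetries,
and push forwards are their transposes.
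We thus have a lifting, and $\alpha$ is distinguished because it is a component of $e$.
\end{proof}

The proof shows that adjoining $Y$ replaces $\sD$ by an equivalent category.
All our liftings will be obtained from that of O'Sullivan by Lemma~\ref{l:ext}.
The motives of the members of $\sV$ will therefore be of \emph{abelian type},
i.e.\ direct summands of sums of Tate twists of motives of abelian varieties.

\begin{lem}\label{l:mor}
Let $f:X \to Y$ be a morphism between members of $\sV$.
Suppose that $\alpha$ is distinguished and generates $h(Y)$, and that
$f^* \circ \alpha$ is distinguished.
Then $f$ is distinguished.
\end{lem}

\begin{proof}
The morphism \eqref{e:gen} has a right inverse $s$ in $\sD$.
Since $f^*$ is a morphism of algebras, $f^* \circ a$ lies in $\sD$, and hence so does
$f^* = f^* \circ a \circ s$.
\end{proof}

Where numerical and rational equivalence coincide, every cycle is distinguished.
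This applies to divisors on a member of $\sV$ with $b_1 = 0$.
It also applies to \emph{Tate varieties}, by which we mean those whose Chow motive
is a sum of motives $\I(-i)$.
A Tate variety $Z$ can always be adjoined, by Lemma~\ref{l:ext}, and we do so without comment.
Every correspondence between Tate varieties is distinguished, and
\begin{equation}\label{e:tate}
D(Z \times X) = CH(Z) \otimes D(X).
\end{equation}

The remaining lemmas of this section are forms of results of Fu and Vial \cite{FV} on
blow-ups and quotients.

\begin{lem}\label{l:blow}
Let $i:Z \to X$ be a distinguished closed immersion between members of $\sV$
whose Chern classes are distinguished.
Let $p:X' \to X$ be the blow-up along $Z$, with exceptional divisor $j:E \to X'$
and projection $\pi:E \to Z$.
Then $p^*$ and $j_*\pi^*$ together generate $h(X')$, and $X'$ can be adjoined in such a
way that they and the Chern classes of $X'$ are distinguished.
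If $Z$ is a Tate variety, then so is $E$, and $j$ is distinguished.
\end{lem}

\begin{proof}
Put $\varepsilon = j_*\pi^*(1)$.
By the blow-up formula, $h(X')$ is a direct sum of images of $p^*$ and
of morphisms $\varepsilon^k . j_*\pi^*$.
This gives the statement about generation.
We have $\int_{X'} p^*x = \int_X x$, and for $k \ge 1$
\[
\int_{X'} p^*x . j_*\pi^*z_1 . \cdots . j_*\pi^*z_k =
\int_Z i^*x . z_1 . \cdots . z_k . \pi_*(j^*\varepsilon^{k-1}).
\]
These hold as equalities of correspondences, by the projection formula.
The last factor is up to sign a Segre class of the normal bundle $N$, and hence is
distinguished.
Thus Lemma~\ref{l:ext} applies.
In the Grothendieck group we have
\begin{equation}\label{e:tangent}
T_{X'} = p^*T_X - j_*(\pi^*N - \sO_E(E)),
\end{equation}
so that the Chern classes of $X'$ are distinguished by Grothendieck--Riemann--Roch.
If $Z$ is a Tate variety, then $j^*p^* = \pi^*i^*$ and $j^*j_*\pi^*$ are distinguished,
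and Lemma~\ref{l:mor} applies to $j$.
\end{proof}

\begin{lem}\label{l:desc}
Let $f:X \to Y$ be a generically finite surjective morphism of connected smooth projective
varieties.
Suppose that $X$ is in $\sV$ and that $f^*f_*$ is distinguished.
Then $Y$ can be adjoined in such a way that $f$ is distinguished.
A cycle on $Y$ is then distinguished if its pullback is.
\end{lem}

\begin{proof}
We have $f_*f^* = \deg f$.
Thus $\alpha = f_*$ generates $h(Y)$, and
$\int_Y \circ \, \alpha_k$ is $(\deg f)^{-1}\int_X \circ \, (f^*f_*)_k$.
Apply Lemma~\ref{l:ext}.
\end{proof}

\begin{lem}\label{l:inv}
In Lemma~\ref{l:blow}, suppose that $X$ is connected and that $Z$ is the fixed locus of a
distinguished involution $\tau \ne 1$.
Then the quotient $X'/\tau$ can also be adjoined, in such a way that its Chern classes
and the projection $f:X' \to X'/\tau$ are distinguished.
\end{lem}

\begin{proof}
The involution lifts to $X'$ with fixed locus $E$, so that $X'/\tau$ is smooth.
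We have $\tau^*p^* = p^*\tau^*$ and $\tau^*j_*\pi^* = j_*\pi^*$.
The lifted involution is thus distinguished by Lemma~\ref{l:mor}, and Lemma~\ref{l:desc}
applies because $f^*f_* = 1 + \tau^*$.
Finally the pullback of the tangent bundle of $X'/\tau$ has class
$T_{X'} + \sO(2E) - \sO(E)$.
\end{proof}

\section{Families of complexes}\label{s:fam}

Let $S$ be a projective K3 surface over an algebraically closed field of characteristic $0$.
We embed its Mukai lattice
\[
N(S) = \Z \oplus \NS(S) \oplus \Z
\]
into $CH(S)$, using the zero-cycle $c_2(S)/24$.
Fix $w$ in $N(S)$ with $w^2 = 4$.
Since $N(S)$ is even, $w$ is primitive.

By a \emph{family} over a smooth quasi-projective variety $V$ we mean a perfect complex
$\sE$ on $V \times S$, possibly twisted by a Brauer class on $V$, whose fibres
have Mukai vector $w$.
Choose a vector bundle $W$ of rank $r > 0$ on $V$ with the opposite twist.
Then $\sE \otimes W$ and $W^{\otimes r} \otimes (\det W)^{-1}$ are untwisted, and we put
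\[
\ch(\sE) = \ch(\sE \otimes W) . \ch(W^{\otimes r} \otimes (\det W)^{-1})^{-1/r}.
\]
Changing $W$, or tensoring $\sE$ with a line bundle on $V$, multiplies this class by
the exponential of an element of $CH^1(V)$.
To remove the ambiguity, let $\lambda$ be the component in $CH^1(V)$ of the
Mukai pairing, relative to $V$, of $\ch(\sE)\sqrt{\td(S)}$ with $w$, and put
\[
u(\sE) = \ch(\sE)\sqrt{\td(S)} \, e^{-\lambda/4} \in CH(V \times S).
\]
Then $u(\sE)$ is independent of the choices, and commutes with pullback in $V$ and
with specialisation.

Suppose now that the base field is $\C$, and write $\Stab^\dagger(S)$ for Bridgeland's
component of the space of stability conditions \cite{Bri}.
It has a locally finite decomposition into walls and chambers with respect to $w$.
For $\sigma$ in a chamber, denote by $Y = M_\sigma(w)$ the moduli space of
$\sigma$-stable objects with Mukai vector $w$ and given phase.
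We use the following results.
\begin{enumerate}
\item\label{i:BM}
The space $Y$ is a projective hyper-K\"ahler sixfold, and carries a universal family $\sE$.
It is open in the algebraic space \cite{Lieb} of simple complexes with no negative
self-extensions.
The determinant line bundles define an isomorphism
$\theta:w^\perp \iso \NS(Y)$, where $w^\perp$ is taken in $N(S)$
(Bayer and Macr\`\i{} \cite{BM1}, \cite{BM2}).
\item\label{i:Mar}
On $Y \times Y$, the class $-\RHom(\sE_1,\sE_2)$ of rank $4$ has $c_5 = 0$, and its $c_6$
is the diagonal.
Here $\RHom$ is taken along $S$, and the vanishing of $c_5$ makes $c_6$ independent of the
twist.
Hence the K\"unneth components of $u(\sE)$ generate the algebra $H^*(Y,\Q)$.
Further $h(Y)$ is a direct summand of a sum of Tate twists of the $h(S^k)$
(Markman \cite{Mar}, Marian and Zhao \cite{MZ}, B\"ulles \cite{Bul}).
\item\label{i:Huy}
If $S$ has Picard number at least $2$, then $\ch(F)\sqrt{\td(S)}$ lies in
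$N(S) \subset CH(S)$ for every spherical object $F$ (Huybrechts \cite{Huy}).
\end{enumerate}

Write $u = u(\sE)$, and $u_m$ for its component in $CH^m(Y \times S)$.
For each sequence $\bm = (m_1,\dots,m_l)$ we have the integral
\begin{equation}\label{e:int}
I_\bm(Y) = (\pr_{S^l})_*(\pr_{01}^*(u_{m_1}) . \cdots . \pr_{0l}^*(u_{m_l})) \in CH(S^l),
\end{equation}
where the projections are from $Y \times S^l$.
The same notation will be used for any smooth projective variety equipped with a family.

\emph{From now on $S$ has Picard number at least $17$ and motive of abelian type,
and belongs to a set $\sV$ with a lifting for which $c_2(S)$ is distinguished.}
Then $D(S) = N(S)_\Q$.
Call $Y$ \emph{good} if every $I_\bm(Y)$ is distinguished.

The class $c_2(S)/24$ defines a decomposition $h(S) = h^0 \oplus h^2 \oplus h^4$ in $\sD$.
For any $V$, say that elements of the summand of $CH^m(V \times S)$ defined by $h^{2i}$
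have \emph{level} $m-i$.
Given $z$ in $CH(V \times S)$, write $z'$ for the sum of its components of level at most $3$.

\begin{lem}\label{l:good}
If $Y$ is good, it can be adjoined in such a way that $u$ and the Chern classes of $Y$
are distinguished.
A morphism $g$ from a member of $\sV$ to $Y$ is then distinguished provided that
$(g \times S)^*(u')$ is.
\end{lem}

\begin{proof}
Regard $u$ and $u'$ as morphisms to $h(Y)$ from sums of Tate twists of $h(S)$.
By the hard Lefschetz theorem, $H^*(Y,\Q)$ is generated in degrees at most $6$.
Hence by \ref{i:Mar} it is generated by the K\"unneth components of $u'$.
For $\alpha = u'$ and $n$ large, \eqref{e:gen} is thus surjective on cohomology.
Its source and target are of abelian type.
For such motives homological and numerical equivalence coincide \cite{Lie}, so that by
semisimplicity \eqref{e:gen} has a right inverse modulo numerical equivalence.
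It then has a right inverse, because numerically trivial endomorphisms of $h(Y)$
are nilpotent (\cite{Kim}, Proposition~7.5).
Thus $u'$, and with it $u$, generates $h(Y)$.

Now apply Lemma~\ref{l:ext} with $\alpha = u$, and Lemma~\ref{l:mor} with $\alpha = u'$.
The Chern classes of $Y$ are distinguished by Grothendieck--Riemann--Roch,
because $T_Y$ has class $2\sO_Y - \RHom(\sE,\sE)$.
\end{proof}

\section{Deformations}\label{s:def}

Write $R = \C[[t]]$.

\begin{lem}\label{l:deform}
Let $Y_1$ and $Y_2$ be moduli spaces $M_\sigma(w)$ for two chambers, possibly equal.
Let $\Xi$ be a finite subset of $\NS(S)$ disjoint from $\Q c_1(w)$.
Then there is a smooth projective $\sS$ over $R$ with special fibre $S$ such that:
\begin{enumerate}
\renewcommand{\theenumi}{(\alph{enumi})}
\item\label{i:nolift}
the class $c_1(w)$ lifts to $\sS$, and no element of $\Xi$ is the specialisation
of a divisor class on the geometric generic fibre;
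\item
each $Y_i$ is the special fibre of a smooth projective $\sY_i$ over $R$, and its universal
family extends to a twisted perfect complex on $\sY_i \times_R \sS$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an ample class $h$ on $S$, and $\xi_i$ in $w^\perp$ with $\theta(\xi_i)$ ample on $Y_i$.
Let $\Lambda$ be the subspace of $\NS(S)_\Q$ spanned by $c_1(w)$, $h$, $c_1(\xi_1)$ and
$c_1(\xi_2)$.
Each of the last three classes may be varied in an open cone of a subspace of dimension
at least $16$.
Choosing them in turn outside a finite union of subspaces of dimension at most $4$,
we may suppose that $\Lambda$ does not meet $\Xi$.

The deformations of $S$ on which $\Lambda$ remains algebraic have a smooth algebraic
versal base.
In it each element of $\Xi$ remains algebraic only on a proper closed analytic germ,
because the pairing of $H^1(S,T_S)$ with $H^1(S,\Omega_S)$ is perfect.
A general formal arc gives an $\sS$ satisfying \ref{i:nolift}.

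Let $\sM$ be the algebraic space over $R$ of simple complexes on the fibres of $\sS$
with Mukai vector $w$ and no negative self-extensions.
Since $w$ remains algebraic, $\sM$ is smooth over $R$ by the relative form of Mukai's
theorem (\cite{Per}, Theorem~1.4).
The open subspace $Y_i$ of its special fibre thus extends to an open subscheme of
$\sM \otimes R/t^n$ for each $n$, smooth and proper over $R/t^n$.
Since $\xi_i$ lifts to the Grothendieck group of $\sS$, the ample class $\theta(\xi_i)$
lifts compatibly to these schemes.
By Grothendieck's existence theorem they are the reductions of a smooth projective
$\sY_i$ over $R$.
Their morphisms to $\sM$ arise from a morphism $\sY_i \to \sM$, because the stack of
such morphisms is algebraic (\cite{HR}, Theorem~1.2).
Pulling back the twisted universal complex gives the required extension.
\end{proof}

Let $\sigma_0$ be any point of $\Stab^\dagger(S)$, and $\sP$ the category of
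$\sigma_0$-semistable objects of some fixed phase.
It is abelian of finite length, with simple objects the stable ones.

\begin{lem}\label{l:rigid}
Let $\sS$ be smooth and projective over $R$ with special fibre $S$.
Let $E$ and $E'$ be perfect complexes on $\sS$ whose special fibres lie in $\sP$
and have Mukai vector $w$.
Suppose that for no proper non-zero subobject $Q$ in $\sP$ of the special fibre of $E$
does $c_1(Q)$ lift to $\sS$.
Then every non-zero morphism between the generic fibres of $E$ and $E'$, from the first to the
second, is an isomorphism.
\end{lem}

\begin{proof}
Write $i:S \to \sS$ for the embedding.
The triangle $F[1] \to Li^*i_*F \to F$ shows that for $F$ and $F'$ in $\sP$,
the space $\Hom(i_*F,i_*F'[k])$ is $0$ for $k < 0$ and is $\Hom(F,F')$ for $k = 0$.
The closure $\sA$ of $i_*\sP$ under extensions in $D^b(\sS)$ is therefore the heart of a
bounded t-structure on the triangulated category it generates (\cite{BBD}, 1.3.13 and 1.3.14).
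It has finite length, and its simple objects are the $i_*F$ with $F$ stable.
The exact fully faithful functor $i_*:\sP \to \sA$ thus has image closed under subobjects,
by induction on the length.

The objects $E_n = E \otimes^L_R R/t^n$ lie in $\sA$, and there are exact sequences
\[
0 \to E_{n-1} \xrightarrow{t} E_n \to E_1 \to 0.
\]
The same holds for $E'$.
After multiplying by a power of $t$, the given morphism extends to a non-zero $f:E \to E'$.
Write $C_n$ for the kernel in $\sA$ of the induced $f_n:E_n \to E'_n$.
We then have exact sequences
\begin{equation}\label{e:Cn}
0 \to C_{n-1} \xrightarrow{t} C_n \to C_1.
\end{equation}
Denote by $L_m$ the image of $C_n \to C_m$ for $n$ large.
The $L_m \to L_{m-1}$ are epimorphisms, and \eqref{e:Cn} for $n$ large gives exact sequences
\begin{equation}\label{e:Lm}
0 \to L_{m-1} \xrightarrow{t} L_m \to L_1 \to 0.
\end{equation}
We have $L_1 = i_*Q$ for a subobject $Q$ of the special fibre of $E$.

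We show that $c_1(Q)$ lifts to $\sS$.
Let $L$ be the homotopy limit of the $L_m$ in the quasi-coherent derived category of $\sS$.
Since $\sO_S$ is perfect on $\sS$, the object $L \otimes^L \sO_S$ is the homotopy limit
of the $L_m \otimes^L \sO_S$.
Now $L_m \otimes^L \sO_S$ is the cone of $t$ on $L_m$.
By \eqref{e:Lm}, its cohomology objects in $\sA$ are $L_1$ in degree $0$ and the kernel of
$L_m \to L_{m-1}$ in degree $-1$.
The transition morphisms are the identity on the first and $0$ on the second.
Hence
\[
i_*Li^*L = L \otimes^L \sO_S \simeq i_*Q.
\]
Thus $Li^*L$ has the same cohomology sheaves as $Q$, and in particular is perfect.
The restriction of $L$ to each nilpotent thickening $\sS \otimes R/t^n$ is then also perfect.
The determinants of these restrictions form a formal line bundle, and hence a line bundle
on $\sS$, which lifts $\det Q$.

It follows that $L_1$ is $E_1$ or $0$.
In the first case $L_m = E_m$ by \eqref{e:Lm}, so that every $f_m$ is $0$.
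Then $f$ is divisible by every power of $t$ in the finitely generated $R$-module
$\Hom(E,E')$, which is impossible.
Thus $L_1 = 0$, and by \eqref{e:Cn} the $C_n$ are isomorphic for $n$ large.
The cokernel of $f_n$ has the same central charge as $C_n$, so that its length is also bounded,
by the support property of $\sigma_0$.
If $G$ is the cone of $f$, it follows that a fixed power $t^k$ annihilates every
$G \otimes^L R/t^n$.
For each cohomology sheaf $\mathcal H$ of $G$ we then have
$t^k\mathcal H = t^{k+1}\mathcal H$, and hence $t^k\mathcal H = 0$.
Thus the generic fibre of $G$ is $0$.
\end{proof}

\section{Wall-crossing}\label{s:wall}

Denote by $\Gamma$ the group of autoequivalences of $D^b(S)$ generated by the shift,
tensor products with line bundles, and the spherical twist by $\sO_S$.
It preserves $\Stab^\dagger(S)$ (\cite{Bri} and the appendix to \cite{Har}).
Each $\Phi$ in $\Gamma$ acts on Mukai vectors by a distinguished correspondence,
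as can be seen on the generators.
In particular it preserves $N(S) \subset CH(S)$.
Since it also preserves the relative Mukai pairing, we have $u(\Phi(\sE)) = \Phi(u(\sE))$.
Hence $M_\sigma(w)$ is good if and only if $M_{\Phi(\sigma)}(\Phi(w))$ is.

On $N(S)$, the line bundles and their conjugates by the spherical twist act as the Eichler
transvections associated to $(0,0,1)$ and $(1,0,0)$.
This has two consequences.
First, the Zariski closure of the image of $\Gamma$ contains the special orthogonal
group of $N(S)$, since it contains the unipotent radicals of two opposite parabolic subgroups.
Second, since $\NS(S)$ contains a hyperbolic plane (\cite{HuyK3}, Chapter~14), every
$\Gamma$-orbit in $N(S)$ meets $\NS(S)$ (\cite{GHS}, \S 3).

\begin{prop}\label{p:good}
Every $M_\sigma(w)$ with $w^2 = 4$ and $\sigma$ in a chamber of $\Stab^\dagger(S)$ is good.
\end{prop}

\begin{proof}
We show first that if the closures of two chambers have a point $\sigma_0$ in common,
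and the moduli space $Y_1$ for one of them is good, then so is the moduli space $Y_2$
for the other.
We may suppose that the objects parametrised by $Y_1$ and $Y_2$ lie in the same
category $\sP$ of $\sigma_0$-semistable objects.
Consider the Mukai vectors $a$ of the proper non-zero subobjects of objects of $\sP$ with
Mukai vector $w$.
Their central charges are non-zero and smaller in absolute value than that of $w$.
Hence they are finite in number, by the support property, and none is a rational multiple of the
primitive vector $w$.
For $g$ general in the special orthogonal group, the plane spanned by $g(a)$ and $g(w)$
meets the plane spanned by $(1,0,0)$ and $(0,0,1)$ only in $0$.
After applying an element of $\Gamma$, we may thus suppose that the set $\Xi$ of the
$c_1(a)$ is disjoint from $\Q c_1(w)$.

Apply Lemma~\ref{l:deform}, and write $S'$, $Y'_1$ and $Y'_2$ for the geometric generic
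fibres.
Closed points of $Y'_1$ and $Y'_2$ extend by properness to points of $\sY_1$ and $\sY_2$
over some $\C[[t^{1/e}]]$.
Over this ring the twists are trivial, and we obtain perfect complexes to which
Lemma~\ref{l:rigid} applies in both directions.
Their generic fibres have no negative extensions, by semicontinuity.
By Serre duality, a member of $Y'_1$ and a member of $Y'_2$ therefore either are
isomorphic, or have $\Ext^k = 0$ for $k \ne 1$.

Every member $G$ of $Y'_2$ is isomorphic to a member of $Y'_1$.
To see this we use an argument of Mukai, in the form given in \cite{KLS}, \S 4.
If it were not so, $-\RHom(G,\sE)$ would be the class of a twisted vector bundle of rank $4$
on $Y'_1$, and its $c_6$ would be $0$.
But the degree of this $c_6$ depends only on the Mukai vector of $G$, and is unchanged by
specialisation.
It is thus $1$, by \ref{i:Mar} of Section~\ref{s:fam}.

The closed subset of $Y'_1 \times Y'_2$ where $\Hom \ne 0$ therefore surjects onto $Y'_2$.
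Choose a connected smooth projective sixfold $V$ with a morphism to this subset,
such that $V \to Y'_2$ has degree $d_2 > 0$.
Let $d_1 \ge 0$ be the degree of $V \to Y'_1$.
The two families over $V$ are isomorphic and simple at each point.
Since $V$ is reduced, their relative $\Hom$ is a twisted line bundle, and the
families differ by tensoring with it.
They thus have the same class $u$.
By the projection formula $d_2I_\bm(Y'_2) = d_1I_\bm(Y'_1)$, and specialising gives
\[
d_2I_\bm(Y_2) = d_1I_\bm(Y_1).
\]
Hence $Y_2$ is good.

Since $\Stab^\dagger(S)$ is connected, it remains to find one good moduli space for one
$w$ in each $\Gamma$-orbit.
We may suppose that $w = (0,H,0)$ with $H^2 = 4$, and after a shift that $H$ is effective.
Near the large volume limit there is a chamber whose moduli space $Y$ parametrises pure
sheaves of dimension $1$ (\cite{Bri}, \S 14 and \cite{Tod}, \S 6).
Take for $\Xi$ the set of classes $D \ne 0,H$ with $D$ and $H-D$ effective.
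It is finite, and disjoint from $\Q H$ because $H$ is primitive.
Apply Lemma~\ref{l:deform} with $Y_1 = Y_2 = Y$.
Every curve in the linear system $|H|$ on $S'$ is integral, since otherwise
a component would specialise to an element of $\Xi$.
Thus $|H|$ is a $\bP^3$ of curves of arithmetic genus $3$, and the members of $Y'$ are
torsion-free sheaves of rank $1$ on these curves.
The moduli space $J$ of all such sheaves with Mukai vector $w$ is a connected smooth projective
sixfold, and the family over $Y'$ is pulled back from $J$.
It is thus enough to show that the $I_\bm(J)$ specialise to distinguished cycles.

Let $P$ be the subscheme of $S'^{[6]} \times |H|$ of pairs $(Z,C)$ with $Z \subset C$.
The Abel map $\pi:P \to J$, which sends $(Z,C)$ to $\sI_{Z/C}(2H)$,
is smooth with fibres $\bP^3$ (\cite{AK}, \S 8).
Hence $P$ has dimension $9$.
It is the zero scheme of a section of the bundle $H^{[6]} \boxtimes \sO(1)$ of rank $6$,
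and so its class is the top Chern class $c$ of this bundle.
With $\sI$ the universal ideal sheaf, the pullback to $P$ of the family over $J$
is, up to a line bundle on $P$, the restriction of the class
\[
\sG = \sI(2H) - \sO_{|H|}(-1) \boxtimes \sO_{S'}(H)
\]
on $S'^{[6]} \times |H| \times S'$.
If $\eta$ is an ample class on $S'^{[6]} \times |H|$, then $\pi_*(\eta^3)$ is a positive number.
Up to this factor, $I_\bm(J)$ is thus the push forward to $S'^l$ of
\[
c . \eta^3 . \pr_{01}^*(u(\sG)_{m_1}) . \cdots . \pr_{0l}^*(u(\sG)_{m_l}).
\]
By Grothendieck--Riemann--Roch, this class is obtained by integrating over
some additional factors $S'$ a polynomial in the hyperplane class of $|H|$ and in pullbacks of
Chern classes of $\sI$, divisors on $S'$, and $c_2(S')$.
Now the push forward from $S'^{[6]} \times S'^k$ to $S'^k$ of a polynomial in the
pullbacks of the Chern classes of $\sI$ is a polynomial in diagonals and pullbacks of $c_2(S')$.
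This is the recursion of Ellingsrud, G\"ottsche and Lehn \cite{EGL}, as applied to Chow groups by
Voisin (\cite{Voi}, \S 2).
Hence $I_\bm(J)$ is a sum of push forwards, along projections, of polynomials in
diagonals, divisors and $c_2(S')$.
Its specialisation has the same form, and is therefore distinguished.
\end{proof}

\section{The double cover}\label{s:cover}

Let $A$, $v_0$, $v$, $K$ and $X$ be as in the introduction.
The moduli space $B$ of stable sheaves on $A$ with Mukai vector $v_0$ has dimension $4$, and
$A \times \widehat{A}$ acts on it transitively by translation and tensor product \cite{Yos}.
The involution $(-1)^*$ of $B$ is compatible with $-1$ on $A \times \widehat{A}$,
and hence has a fixed point.
Taking it as origin, we regard $B$ as an abelian variety.
If $E_b$ is the sheaf corresponding to $b$, then $(-1)^*E_b = E_{-b}$.

Write $\widetilde{A}$ and $\widetilde{B}$ for the blow-ups of $A$ and $B$ at their
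$2$-torsion points, and put
\[
S = \widetilde{A}/{\pm 1}, \qquad \Delta = \widetilde{B}/{\pm 1}.
\]
Then $S$ is a K3 surface of Picard number at least $17$.

We recall the construction of Mongardi, Rapagnetta and Sacc\`a
(\cite{MRS}; see also \cite{Flo}, \S 2).
The singular locus $\Sigma$ of $K$ is the locus of strictly semistable sheaves.
It is the quotient of an abelian fourfold by $\pm 1$, and has $256$ singular points.
The inverse image of $\Sigma$ in $X$ is an irreducible divisor, and the fibre above each of
the $256$ points is a smooth quadric threefold.
Write $\widehat{X}$ for the blow-up of $X$ along these quadrics.
There is a normal variety $\underline{Y}$ and a finite morphism $\underline{Y} \to K$
of degree $2$, branched exactly along $\Sigma$, with the following properties.
\begin{enumerate}
\item\label{i:cone}
The variety $\underline{Y}$ is smooth except above the $256$ points.
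There it is analytically the cone over the incidence divisor
$\mathit{Fl} \subset \bP^3 \times \bP^{3\vee}$, polarised by $\sO(1,1)$.
\item\label{i:fix}
The covering involution lifts to an involution $\tau$ of the blow-up $\overline{Y}$ of
$\underline{Y}$ at its singular points.
The fixed locus of $\tau$ is the blow-up of $\Sigma$ at its singular points.
\item\label{i:quot}
The quotient by $\tau$ of the blow-up of $\overline{Y}$ along this fixed locus is $\widehat{X}$.
\end{enumerate}

We now describe $\overline{Y}$ using equivariant sheaves.
Descriptions of this kind for covers of fixed loci in moduli spaces are studied
in general by Beckmann and Oberdieck \cite{BO}.
Pullback to $\widetilde{A}$ followed by push forward to $A$ gives an equivalence from $D^b(S)$
to the $\{\pm 1\}$-equivariant derived category of $A$ \cite{BKR}.
Forgetting the linearisation gives a functor $\Res:D^b(S) \to D^b(A)$, with left and right
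adjoint $\Ind$.
Changing the linearisation by the sign character gives an autoequivalence $\iota$ of $D^b(S)$.
We have
\begin{equation}\label{e:indres}
\Res \Ind E = E \oplus (-1)^*E, \qquad \Ind \Res F = F \oplus \iota F.
\end{equation}
Let $w$ be the Mukai vector of the $\Ind E_b$.
Then $\iota(w) = w$, $\Res(w) = v$, and $w^2 = 4$.

Choose a stability condition on $A$ near the large volume limit for which the semistable
objects with Mukai vector $v$ or $v_0$, and their Jordan--H\"older factors, are those given by
Gieseker stability (\cite{Bri}, \S 14 and \cite{Tod}, \S 6).
It is invariant under $(-1)^*$.
By Macr\`\i, Mehrotra and Stellari (\cite{MMS}, Theorem~1.1 and its application to Kummer
surfaces), it induces a $\sigma_0$ in $\Stab^\dagger(S)$ such that $F$ is $\sigma_0$-semistable
of a given phase if and only if $\Res F$ is semistable of that phase.

For $b$ in $B[2]$, the sheaf $E_b$ has two linearisations.
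They give $\sigma_0$-stable objects $F_b$ and $\iota F_b$, with direct sum $\Ind E_b$.
Since $-1$ acts as $-1$ on the tangent space $\Ext^1(E_b,E_b)$ of $B$, both objects
are spherical, and $\Ext^1$ from either to the other has dimension $4$.

\begin{lem}\label{l:class}
Let $F$ be a $\sigma_0$-semistable object with Mukai vector $w$ and the same phase as the
$\Ind E_b$.
Then one of the following holds.
\begin{enumerate}
\renewcommand{\theenumi}{(\alph{enumi})}
\item\label{i:st}
$F$ and $\Res F$ are stable.
\item\label{i:ind}
$F$ is stable, and is isomorphic to $\Ind E_b$ for some $b$ not in $B[2]$.
\item\label{i:sph}
The Jordan--H\"older factors of $F$ are $F_b$ and $\iota F_b$ for some $b$ in $B[2]$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Res F$ is stable, then so is $F$.
Otherwise $\Res F$ contains some $E_b$, and by adjunction there is a non-zero morphism
$\Ind E_b \to F$.
If $b \ne -b$, then $\Ind E_b$ is stable, because $E_b \oplus E_{-b}$ has no proper non-zero
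invariant subobject.
The morphism is then an isomorphism.
If $b = -b$, then $F$ contains $F_b$ or $\iota F_b$, say the first.
The quotient is stable, since its restriction has Mukai vector $v_0$.
It has the same Mukai vector as $\iota F_b$, of square $-2$.
By Riemann--Roch and Serre duality there is a non-zero morphism between them in one direction,
so that they are isomorphic.
\end{proof}

Fix $\sigma$ near $\sigma_0$, in a chamber whose closure contains $\sigma_0$, and put
$Y = M_\sigma(w)$.
Label the linearisations so that $F_b$ has smaller phase for $\sigma$ than $\iota F_b$.
The members of $Y$ are then the objects of types \ref{i:st} and \ref{i:ind}, and the
non-split extensions
\begin{equation}\label{e:extn}
0 \to F_b \to F \to \iota F_b \to 0.
\end{equation}
Write $P_b \subset Y$ for the locus of the extensions \eqref{e:extn}, and $P$ for the
disjoint union of the $P_b$.

\begin{lem}\label{l:cover}
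Each $P_b$ is isomorphic to the space $\bP^3$ of non-split extensions \eqref{e:extn},
and $\overline{Y}$ may be identified with the blow-up $q:\overline{Y} \to Y$ along $P$.
Above the complement of $P$, the involution $\tau$ sends $F$ to $\iota F$.
Its fixed locus may be identified with $\Delta$, in such a way that the composite
\[
\widetilde{B} \to \Delta \to \overline{Y} \to Y
\]
sends $b \notin B[2]$ to $\Ind E_b$, and sends the exceptional divisor into $P$.
\end{lem}

\begin{proof}
The functor $\Res$ defines a morphism from $Y$ to the moduli space of semistable sheaves
on $A$ with Mukai vector $v$.
Since $Y$ is simply connected, its image lies in a fibre of the Albanese morphism.
These fibres are isomorphic, so that we may take it to be $K$.
An object $F$ of type \ref{i:st} has the same image as exactly one other object, namely
$\iota F$, and the objects of the other types form a subset of dimension $4$.
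Hence $Y \to K$ is surjective, and is an \'etale double cover above $K - \Sigma$.
By Lemma~\ref{l:class}, $b \mapsto E_b \oplus E_{-b}$ defines a bijection
from $B/{\pm 1}$ to $\Sigma$, which is an isomorphism because $\Sigma$ is normal.

Since $K - \Sigma$ is the complement of an irreducible divisor in the simply connected
variety $X$, its first homology group is cyclic, and it has only one connected \'etale double
cover.
The Stein factorisation of $Y \to K$ is thus $Y \to \underline{Y} \to K$.
The first morphism contracts each $P_b$ to a singular point, and is an isomorphism elsewhere.
It is therefore a small projective resolution.
Such a resolution is the $\operatorname{Proj}$ of the algebra of sections of the multiples of a
Weil divisor.
The cone over $\mathit{Fl}$ has local class group $\Z$, so that locally there are only two of them.
They are obtained from the blow-up of the vertex by contracting $\mathit{Fl}$ along one of its
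projections to $\bP^3$.
Thus $P_b \simeq \bP^3$, and $\overline{Y}$ is the blow-up of $Y$ along $P$.
The morphism to $P_b$ from the space of extensions is bijective, and hence an isomorphism.

The involution $F \mapsto \iota F$ of $Y - P$ agrees with $\tau$ above $K - \Sigma$, and hence
everywhere.
The last statement follows from \ref{i:fix}, because $\Ind E_b$ is the only
point of $Y$ above $E_b \oplus E_{-b}$ when $b \ne -b$.
\end{proof}

\section{Proof of Theorem~\ref{t:sec}}\label{s:secproof}

We keep the notation of Section~\ref{s:cover}.
Start with O'Sullivan's lifting on $\{A, A \times \widehat{A}, B\}$.
The embeddings of $A[2]$ and $B[2]$ are distinguished, because a torsion point has the same
class as the origin in the Chow group with rational coefficients.
By Lemmas~\ref{l:blow} and \ref{l:inv}, we may adjoin $\widetilde{A}$, $S$, $\widetilde{B}$
and $\Delta$, in such a way that their Chern classes and the blow-up and quotient morphisms are
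distinguished.
By Proposition~\ref{p:good} and Lemma~\ref{l:good}, we may then adjoin $Y$, in such a way
that its Chern classes and the class $u$ of its universal family are distinguished.

The functors $\Res$ and $\Ind$ are given by pullback to $\widetilde{A}$, tensor product with
a power of its canonical bundle, and push forward.
They thus act on Chow groups by distinguished correspondences, and by \eqref{e:indres}
so does $\iota$.
The Chern characters of the $F_b$ and $\iota F_b$ are distinguished, by \ref{i:Huy}
of Section~\ref{s:fam}.
The universal extension over $P_b$ has class $\sO(1) \boxtimes F_b + \sO \boxtimes \iota F_b$.
Hence the restriction of $u$ to $P \times S$ is distinguished, and so by Lemma~\ref{l:good}
is the embedding of $P$ into $Y$.
We may thus adjoin $\overline{Y}$ by Lemma~\ref{l:blow}.

The Chow ring of each $P_b$ is generated by the restriction of an ample class on $Y$.
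By Lemma~\ref{l:blow}, $h(\overline{Y})$ is therefore generated by $q^*$ together
with classes of divisors.
It follows from Lemma~\ref{l:mor} that
\begin{equation}\label{e:crit}
\text{$f:V \to \overline{Y}$ is distinguished if $q \circ f$ is, for $V$ in $\sV$
with $b_1(V) = 0$.}
\end{equation}

Let $V$ be either $\widetilde{B}$ or $\overline{Y}$, and let $j:Z \to V$ be its exceptional
divisor.
Then $Z$ is a Tate variety and $j$ is distinguished.
Suppose that $g:V \to Y$ sends $Z$ into $P$, and that $(g \times S)^*(u)$ agrees on
$(V - Z) \times S$ with a distinguished cycle $z$ on $V \times S$.
We show that $g$ is then distinguished.
By the localisation sequence we have
\[
(g \times S)^*(u') - z' = (j \times S)_*(y)
\]
for some $y$ in $CH(Z \times S) = CH(Z) \otimes CH(S)$, and we may suppose that $y$ has only
components of level at most $2$.
Since $CH(S)$ has no components of negative level, $y$ lies in
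$CH^{\le 2}(Z) \otimes CH(S)$.
The restriction of $g$ to $Z$ is distinguished, because it factors through a morphism
$Z \to P$ of Tate varieties.
Restricting to $Z \times S$, we find that $c_1(N).y$ is distinguished, where $N$
is the normal bundle of $Z$.
Now each component of $Z$ is $\bP^3$ or the fivefold $\mathit{Fl}$, and $N^{-1}$ is ample.
In both cases multiplication by $c_1(N)$ is injective on $CH^{\le 2}(Z)$, in the second by
the hard Lefschetz theorem.
By \eqref{e:tate}, $y$ is thus distinguished.
Hence $(g \times S)^*(u')$ is distinguished, and so by Lemma~\ref{l:good} is $g$.

We apply this twice.
Take first $V = \overline{Y}$ and $g = q \circ \tau$.
Since $\iota$ fixes $w$ and preserves the relative Mukai pairing, we have
$u(\iota\sE) = \iota(u)$.
By Lemma~\ref{l:cover} we may therefore take $z = (q \times S)^*(\iota(u))$.
Thus $q \circ \tau$ is distinguished, and by \eqref{e:crit} so is $\tau$.

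Next take $V = \widetilde{B}$, with $g$ the composite of Lemma~\ref{l:cover}.
Let $\sF$ be the universal sheaf on $B \times A$, possibly twisted.
Its pullback along the isogeny $A \times \widehat{A} \to B$ is, up to a twisted line bundle on
$A \times \widehat{A}$, the tensor product of the pullback of $E_0$ along a homomorphism
$A \times \widehat{A} \times A \to A$ with the Poincar\'e bundle.
The Chern character of $E_0 = \Res F_0$ is distinguished, and the Poincar\'e bundle is symmetric.
Hence $u(\Ind \sF)$ has distinguished pullback to $A \times \widehat{A} \times S$,
and is thus itself distinguished.
We may take for $z$ its pullback to $\widetilde{B} \times S$.
Thus $g$ is distinguished.
The morphism $\Delta \to Y$ is then distinguished, because pullback along it is half the
composite of $g^*$ with push forward along $\widetilde{B} \to \Delta$.
Since $b_1(\Delta) = 0$, the embedding of $\Delta$ into $\overline{Y}$ is distinguished by
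\eqref{e:crit}.

Lemma~\ref{l:inv} now applies to $\overline{Y}$ and $\tau$.
By \ref{i:quot} of Section~\ref{s:cover}, we may thus adjoin $\widehat{X}$ in such a way that
its Chern classes are distinguished.

Consider finally the blow-up $r:\widehat{X} \to X$.
Each component of its exceptional divisor is a $\bP^2$-bundle over a quadric threefold.
The rational Chow ring of such a component is generated by the restrictions of its own class
and of the pullback of an ample class on $X$.
Hence every cycle on $\widehat{X}$ supported on the exceptional divisor is a polynomial in
divisors, and is distinguished because $b_1(\widehat{X}) = 0$.
By the blow-up formula, $1 - r^*r_*$ is the orthogonal projection onto a sum of Tate motives
defined by such cycles, and is thus a sum of external products of them.
Hence $r^*r_*$ is distinguished, and we may adjoin $X$ by Lemma~\ref{l:desc}.
By \eqref{e:tangent}, the Chern characters of $r^*T_X$ and $T_{\widehat{X}}$ differ by a cycle
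supported on the exceptional divisor.
The Chern classes of $X$ are therefore distinguished.
Taking $D_m = D(X^m)$ gives Theorem~\ref{t:sec}.

\section{Proof of Theorem~\ref{t:mck}}\label{s:mckproof}

Let the $D_m$ be as in Section~\ref{s:secproof}.
Since $h(X)$ is of abelian type, the K\"unneth components of the diagonal of $X$ are algebraic,
and homological and numerical equivalence coincide on the powers of $X$ \cite{Lie}.
There is thus a unique $\pi^i$ in $D_2$ whose cohomology class is the projection onto $H^i(X,\Q)$.
The diagonal, the small diagonal $\delta$ and the $c_i(X)$ are distinguished, and
distinguished correspondences are stable under composition, tensor product and transposition.
Each equality required in Theorem~\ref{t:mck} is therefore an equality between two elements of
$D_1$, $D_2$ or $D_3$.
It holds in cohomology, because the cup product is graded, $H^i$ is dual to $H^{12-i}$,
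and $c_i(X)$ has degree $2i$.
Since $D_m$ injects into $\overline{CH}(X^m)$, it holds in the Chow group.

\section{Concluding remarks}

The proof of Lemma~\ref{l:ext} identifies $h(X)$ with a direct summand of a sum of Tate twists of
motives of abelian varieties, cut out by a symmetrically distinguished idempotent.
In the language of Fu and Vial this is a marking of $X$, and we have shown that the small diagonal
and the Chern classes are distinguished for it.
Thus $X$ satisfies their condition $(\star)$, and their Conjecture~2 in \cite{FV}, which is
stronger than the Section Property, also holds for O'Grady sixfolds.
They show that $(\star)$ is stable under products, and under birational equivalence of
hyper-K\"ahler varieties.
The birational models of O'Grady sixfolds may therefore be added to the factors allowed in
Theorem~1 of \cite{FV}.

A polarised O'Grady sixfold deforms in a family of dimension $5$, while those coming from
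abelian surfaces form families of dimension at most $3$.
Between the two lie the resolutions of the locally trivial deformations of $K$, for which Floccari
and Fu \cite{FF} have constructed the double cover.
Our proof does not cover these varieties.
It uses the abelian surface to describe the universal family along the fixed locus $\Delta$, by
means of the action of $A \times \widehat{A}$ on $D^b(A)$, and a substitute for this action would be
required.

\end{document}
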